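\documentclass{amsart}

\title[Non-Archimedean Basins]{Bedford's Conjecture Fails over Non-Archimedean Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Af}{\mathbb{A}}
\def\B{{\bf B}}

\begin{document}

\begin{abstract}
Bedford conjectured that the stable manifolds of a hyperbolic set are copies of affine space. A stronger form of the conjecture predicts the same for the basin of every uniformly attracting sequence of automorphisms. Over $\CC$ this is a theorem of Bera and Verma. We show that both statements are false over every complete non-Archimedean field of residue characteristic zero, such as $\CC((t))$. The counterexample is an explicit sequence built from two polynomial automorphisms of the plane. Its basin contains two points that no embedded entire curve can join. We also deduce a restriction on the complex uniformizing maps as $t\to0$.
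\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is a conjecture of Bedford on stable manifolds.

\begin{conjecture}\label{bedford}
If an automorphism of a complex manifold is hyperbolic on a compact invariant set, then the stable manifold of each point of this set is biholomorphic to some $\CC^k$.
\end{conjecture}

Forn\ae ss and Stens\o nes \cite{fs} reduced it to a statement about sequences of maps. Write $f(n)=f_n\circ\cdots\circ f_1$. The \emph{basin} of the sequence $f_1,f_2,\ldots$ is the set of points $p$ with $f(n)(p)\to0$.

\begin{conjecture}\label{uniform}
Let $0<a<b<1$, and let $f_1,f_2,\ldots$ be automorphisms of $\CC^k$ such that $a\|p\|\le\|f_n(p)\|\le b\|p\|$ on the unit ball. Then the basin is biholomorphic to $\CC^k$.
\end{conjecture}

For a constant sequence this is classical, see \cite{rr}. Jonsson and Varolin \cite{jv} proved Conjecture \ref{bedford} at almost every point, for any invariant measure. Conjecture \ref{uniform} was proved by Wold \cite{wd} when $b^2<a$, and by Peters \cite{pe} for small perturbations of a single map. Further cases are in \cite{aam,ps}. The lower bound cannot be dropped, since Forn\ae ss \cite{fo} found basins that carry bounded nonconstant plurisubharmonic functions. Bera and Verma \cite{bv} then gave a proof of Conjecture \ref{uniform} in full, and Boc Thaler \cite{bt} has used their theorem to treat some sequences without a uniform lower bound.

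Both conjectures make sense over any complete valued field. Most of the partial results rest on estimates for power series, which are usually easier in the ultrametric case. One might therefore expect the conjectures to hold in that case too. We show that they do not.

Let $\KK$ be a complete non-Archimedean field of residue characteristic zero, and let $t\in\KK$ with $0<|t|<1$. We use the maximum norm on the plane $\Af^2$ and write $\B$ for the closed unit bidisc. Put
$$
P(z)=z^3+z^4,\qquad \Lambda(z,w)=(tz,t^{500}w),\qquad H(z,w)=(P(z)+w,z),
$$
and $N_j=10^{\lfloor j/2\rfloor}$ for $j\ge0$. Our sequence $f_1,f_2,\ldots$ is a concatenation of blocks. Block $j$ consists of $N_j-1$ copies of $\Lambda$, followed by one copy of $H\circ\Lambda$. Since $H$ preserves the norm on $\B$, we have
$$
|t|^{500}\|p\|\le\|f_n(p)\|\le|t|\,\|p\|\qquad(p\in\B).
$$
The basin $\Omega$ is the rigid analytic space $\bigcup f(n)^{-1}(\B)$.

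\medskip
\noindent{\bf Main Theorem.} \emph{The basin $\Omega$ is not isomorphic to $\Af^2$, over $\KK$ or over any complete extension of $\KK$. In fact, no injective analytic immersion $\Af^1\to\Omega$ passes through both $(0,0)$ and $(1,0)$.}
\medskip

The same argument disproves the original, geometric form of the conjecture.

\begin{theorem}\label{stable}
There is an automorphism of a smooth separated rigid analytic threefold over $\KK$ which is hyperbolic on a compact invariant set, and which has a two-dimensional stable manifold that is not isomorphic to $\Af^2$.
\end{theorem}

Fields like $\CC((t))$ describe degenerating complex families, so there is a consequence over $\CC$. For small complex $t$ the same formulas define a sequence as in Conjecture \ref{uniform}. Let $\Delta^2(r)$ be the complex bidisc of radius $r$, and let $M_j(t)$ be the preimage of $\Delta^2(1)$ under the first $j$ blocks.

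\begin{theorem}\label{complex}
For every $j$ there is an $\epsilon>0$ with the following property. If $t\in\CC$ and $0<|t|<\epsilon$, then there is no injective holomorphic map
$$
\Phi:\Delta^2(|t|^{-100})\to M_j(t)
$$
with $\Phi(0)=0$, $\Phi'(0)=I$ and $\Phi(\Delta^2(1))\subset\Delta^2(2)$.
\end{theorem}

Replacing $t$ by $t^N$ amounts to making every block $N$ times longer. Hence Theorem \ref{complex} applies within a class of sequences with fixed bounds $a$ and $b$.

These results have limits. Our argument does not apply to a fixed complex $t$, so it neither contradicts nor improves the theorem of \cite{bv}, which we do not use. It does show that any proof of that theorem must use a property of $\CC$ that $\CC((t))$ lacks. We do not treat positive residue characteristic. The threefold in Theorem \ref{stable} is obtained by gluing, and we do not realize the example by an automorphism of $\Af^3$.

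The obstruction we use is that a large disc in $\Omega$ is forced to cross itself. Our main tools are the approximate roots and the degree count of Abhyankar and Moh \cite{am1,am2}, which we apply on an annulus instead of at infinity. Sequences with geometrically growing blocks are suggested by the ``trains'' in \cite{ps}. The new part of the argument follows clusters of sheets of an embedded disc through the radii where its degree jumps.

In Section 2 we fix notation and state the result on embedded discs, Theorem \ref{disc}, from which the rest follows. Section 3 derives the three theorems above from it. Section 4 explains the idea behind Theorem \ref{disc} and treats annuli on which the degree is constant. Section 5 completes the proof.

\section{Preliminaries}

Analytic means rigid analytic; see \cite{bgr} for the standard facts. We may enlarge $\KK$, so we assume that it is algebraically closed with $|\KK^*|=\RR_{>0}$. Every nonzero integer has absolute value $1$. We write $\tau=|t|$, and $D(r)$ for the closed disc of radius $r$ about $0$. The symbol $O(C)$ stands for an element of absolute value at most $C$.

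For a Laurent series $f=\sum c_k\zeta^k$, put $\|f\|_r=\max|c_k|r^k$. The \emph{slope} of a positive function of $r$ is the right derivative of its logarithm with respect to $\log r$. The function $\log\|f\|_r$ is convex in $\log r$. If $f\neq0$ has no zeros on an open annulus, then a single monomial strictly dominates the others throughout that annulus. If $f$ is analytic on a disc, then the slope of $\|f\|_r$ is the number $\deg_rf$ of zeros of $f$ in $D(r)$.

An \emph{embedding} is an injective analytic immersion $(x,y):D(R)\to\Af^2$. Equivalently, the divided differences of $x$ and $y$ have no common zero on $D(R)^2$. By the Nullstellensatz they then generate the unit ideal, so an embedding remains one over any complete extension of $\KK$.

To treat the Main Theorem and Theorem \ref{stable} together, fix $c\in\{0,1\}$ and let $H_c(z,w)=(P(z)+w,z+c)$. Define polynomials $z_j,w_j$ on $\Af^2$ by
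$$
(z_0,w_0)=(z,w),\qquad (z_{j+1},w_{j+1})=H_c\circ\Lambda^{N_j}(z_j,w_j).
$$
The bidiscs $M_j=\{\|(z_j,w_j)\|\le1\}$ increase with $j$. Call their union $\Omega_c$, so that $\Omega_0=\Omega$. Put $u_j=t^{N_j}z_j$ for $j\ge0$, and $u_{-1}=w-c$. Then
\begin{equation}\label{rec}
t^{-N_{j+1}}u_{j+1}=P(u_j)+t^{500N_j}(u_{j-1}+c).
\end{equation}
Each pair $(u_{j+1},u_j)$ is a polynomial automorphism of $\Af^2$. On $M_j$ we have $|u_{j-1}|\le1$ and $|u_j|<1$.

\begin{lemma}\label{sizes}
Let $j_0$ be even. Suppose that $|u_{j_0-1}|\le1$ and $\tau^{13N_{j_0}}\le|u_{j_0}|<1$ at some point. Then at this point, for all $j\ge j_0$,
$$
|u_{j+1}-t^{N_{j+1}}u_j^3|<|u_{j+1}|\qquad\text{and}\qquad\tau^{40N_j}\le|u_j|<1 .
$$
Moreover $|u_j|\ge\tau^{13N_j}$ for even $j\ge j_0$.
\end{lemma}

\begin{proof}
If $|u_{j-1}|\le1$ and $\tau^{40N_j}\le|u_j|<1$, then $u_j^3$ strictly dominates the other terms on the right of \eqref{rec}. For even $j$ we have $N_{j+1}=N_j$ and $N_{j+2}=10N_j$. So $|u_j|\ge\tau^{13N_j}$ gives $|u_{j+1}|\ge\tau^{40N_j}$, and then $|u_{j+2}|\ge\tau^{130N_j}=\tau^{13N_{j+2}}$. The lemma follows by induction.
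\end{proof}

When a curve $\gamma$ is given, we also write $u_j$ for $u_j\circ\gamma$. Our main task is to prove the following theorem.

\begin{theorem}\label{disc}
Let $\gamma:D(R)\to\Af^2$ be an embedding and let $j_0$ be even. Suppose that, for all $r$ in a nonempty open interval $I\subset(0,R)$,
$$
\|u_{j_0-1}\|_r\le1,\qquad\tau^{13N_{j_0}}\le\|u_{j_0}\|_r<1,\qquad|u_{j_0}(0)|<\|u_{j_0}\|_r .
$$
If $R>\tau^{-84N_{j_0}}\sup I$, then $\gamma(D(R))$ is not contained in any $M_j$.
\end{theorem}

\section{Proof of the Main Theorem}

We prove the statement for $\Omega_c$ with either value of $c$. Let $o=(0,0)$ and $p=(1,0)$. Lemma \ref{sizes} applies at $p$ with $j_0=0$, because $u_0(p)=t$. By induction, \eqref{rec} also gives $|u_j(o)|<|u_j(p)|$ for all $j\ge0$.

Suppose that $\gamma:\Af^1\to\Omega_c$ is an injective immersion with $\gamma(0)=o$ and $\gamma(1)=p$. Closed discs are quasi-compact, so each of them is mapped into some $M_j$. Choose an even $j_0$ with $\gamma(D(2))\subset M_{j_0}$. For $r\in I=(1,2)$ we have $\|u_{j_0}\|_r\ge|u_{j_0}(p)|$, so the hypotheses of Theorem \ref{disc} hold. Taking $R$ large gives a contradiction.

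If $\Omega_c$ were isomorphic to $\Af^2$, then the line through the points corresponding to $o$ and $p$ would give such a curve $\gamma$. This proves the Main Theorem.

\begin{proof}[Proof of Theorem \ref{stable}]
Let $Y=D(1)\times\B$, with coordinates $(s,p)$. Put $F_0=\Lambda$ and $F_1=H_1\circ\Lambda$. For $i=0,1$ define
$$
F(s,p)=\big((s-i)/t,\,F_i(p)\big)\qquad\text{on }\{|s-i|\le\tau\}\times\B .
$$
The sets $F_0(\B)\subset\{|w|<1\}$ and $F_1(\B)\subset\{|w|=1\}$ are disjoint. So $F$ is an isomorphism between two affinoid subdomains of $Y$.

Take copies $Y_n$ of $Y$ for $n\in\ZZ$, and glue $Y_m$ to $Y_n$ along $F^{n-m}$ for $m<n$. This gives a smooth threefold $X$. The domain of $F^n$ is a disjoint union of $2^n$ polydiscs. On each of them, $p$ and the first component of $F^n$ are coordinates. Hence the graph of $F^n$ is a closed subspace of $Y\times Y$, and $X$ is separated. The identity maps $Y_{n+1}\to Y_n$ define an automorphism of $X$ which extends $F$ on $Y_0$.

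The points whose full orbit stays in $Y_0$ form a Cantor set, coded by $\{0,1\}^\ZZ$. On this set $F$ expands the $s$-direction by $\tau^{-1}$ and contracts the $p$-directions by at least the factor $\tau$. So the set is hyperbolic, and the local stable manifolds are the slices $\{s\}\times\B$. Take a point whose forward itinerary is $0^{N_0-1}1\,0^{N_1-1}1\cdots$. Its stable manifold is the direct limit of copies of $\B$ under the corresponding maps $F_i$. This limit is $\Omega_1$, which is not isomorphic to $\Af^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{complex}]
Suppose that such maps $\Phi_\nu$ exist for a fixed $j$ and a sequence $t_\nu\to0$. We pass to Robinson's asymptotic field \cite{lr}. Fix a nonprincipal ultrafilter. For a complex sequence $a=(a_\nu)$ with $|a_\nu|\le|t_\nu|^{-C}$ for some $C$, let $|a|$ be the ultralimit of $|a_\nu|^{1/\log(1/|t_\nu|)}$. These sequences, modulo those with $|a|=0$, form a complete algebraically closed non-Archimedean field $\KK$ of residue characteristic zero. The element $t=(t_\nu)$ has $\tau=e^{-1}$. Below, statements about $\nu$ are meant along the ultrafilter.

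The maps $\Phi_\nu$ are bounded by a fixed power of $|t_\nu|^{-1}$, since they take values in $M_j(t_\nu)$. By the Cauchy estimates, their Taylor coefficients define an analytic map $\Phi$ on the bidisc of radius $\tau^{-90}$ over $\KK$. It satisfies $\Phi(a)=(\Phi_\nu(a_\nu))$, and similarly for derivatives. Its image lies in $M_j$.

The function $\log|\det\Phi_\nu'|$ is pluriharmonic and vanishes at $0$. It is at most $C\log(1/|t_\nu|)$ on $\Delta^2(|t_\nu|^{-99})$. By Harnack's inequality it tends to $0$ uniformly on $\Delta^2(|t_\nu|^{-95})$. Hence $\Phi'$ is invertible everywhere.

Suppose that $\Phi(a)=\Phi(b)$ with $a\ne b$. Then $\|a_\nu-b_\nu\|$ is bounded below by a power of $|t_\nu|$. Near $a_\nu$, both $(\Phi_\nu')^{-1}$ and $\Phi_\nu''$ are bounded above by powers of $|t_\nu|^{-1}$. By the inverse function theorem, a ball about $a_\nu$ that omits $b_\nu$ is mapped over a ball about $\Phi_\nu(a_\nu)$ whose radius is a fixed power of $|t_\nu|$. The latter ball contains $\Phi_\nu(b_\nu)$, which contradicts the injectivity of $\Phi_\nu$.

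So $\gamma(\zeta)=\Phi(\zeta,0)$ is an embedding of $D(\tau^{-90})$ into $M_j$. Its Taylor coefficients have absolute value at most $1$, with $\gamma(0)=0$ and $\gamma'(0)=(1,0)$. Thus $\|u_0\|_r=\tau r$ and $\|u_{-1}\|_r\le1$ for $r\in I=(\tau,1)$. This contradicts Theorem \ref{disc} with $c=0$ and $j_0=0$.
\end{proof}

\section{Main Ideas of Theorem \ref{disc}}

The proof rests on the inequalities $9<10<12$. In two blocks, the exponent $N_j$ of the contraction is multiplied by $10$. On a small disc, the degree of $u_j$ is multiplied by $9$. If the degree kept growing at this rate on large discs, then the contraction would win. This is what happens for $P(z)=z^3$, where the basin is the whole plane.

We view $\gamma$ as a many-sheeted graph $y=u_J$ over $x=u_{J+1}$. For small radii the sheets form clusters, nested three at a time, with one level of nesting for each block. At each level, three clusters form a nearly equilateral triangle. The term $z^4$ makes the triangle deviate slightly from equilateral. We show that this deviation must grow with the radius, and it cannot exceed $1$. The only way out is that new clusters appear, which replaces a factor $9$ in the degree by at least $12$. The larger degree speeds up the same process at the next levels. As a result, all the levels are affected within a bounded radius.

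Until Section 5.3, $(x,y)$ is any embedding of $D(R)$ with $x(0)=0$ and $x\not\equiv0$. All radii are less than $R$.

\subsection{Sheets and clusters}

Fix a complete algebraically closed field $\LL\supset\KK$ whose residue field is strictly larger. A point $\zeta\in\LL$ is \emph{generic of radius $r$} if $|\zeta-a|=r$ for all $a\in\KK$ with $|a|\le r$. Such points exist for every $r$. They satisfy $|f(\zeta)|=\|f\|_r$ for every convergent Laurent series $f$ over $\KK$.

Let $\zeta$ be generic of radius $r$, and let $D=\deg_rx$. The \emph{sheets} at radius $r$ are the $D$ solutions $\zeta'$ of $x(\zeta')=x(\zeta)$ with $|\zeta'|\le r$. Every sheet is generic of radius $r$. Indeed, if $|\zeta'-a|<r$ for some $a\in\KK$, then
$$
|x(\zeta')-x(a)|<\|x\|_r=\|x-x(a)\|_r=|x(\zeta)-x(a)|,
$$
which is impossible. In particular the derivative of $x$ does not vanish at a sheet, so the sheets are distinct. By the \emph{distance} between two points $\zeta',\zeta''$ with the same $x$-value we mean $|y(\zeta')-y(\zeta'')|$.

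The map $x:D(r)\to D(\|x\|_r)$ is finite of degree $D$. So, counting multiplicities,
$$
F_r(X,Y)=\prod_{|\zeta'|\le r,\ x(\zeta')=X}(Y-y(\zeta'))
$$
is a monic polynomial in $Y$ whose coefficients are analytic on $D(\|x\|_r)$. For any polynomial $h$ with such coefficients, we define analytic functions $h^{[m]}$ on $D(r)$ by
$$
h(x,y+Y)=\sum_mh^{[m]}Y^m .
$$
The Newton polygon of $F_r(x,y+Y)$ gives the following fact.
\begin{quote}
$(*)$ Let $\zeta$ be generic of radius $\rho\le r$. The distances from $\zeta$ to the solutions of $x=x(\zeta)$ in $D(r)$ depend only on $\rho$, and they depend continuously on $\rho$.
\end{quote}

A \emph{cluster} is the set of sheets within some given distance of one sheet. By $(*)$ with $\rho=r$, all sheets see the same distances. So the clusters for a given distance partition the sheets into sets of equal size $e$. We call $e$ a \emph{cluster size} at $r$. Each cluster size divides the larger ones. Let $\delta(e,r)$ be the diameter of an $e$-cluster, and let $\delta^+(e,r)$ be the least distance between two different $e$-clusters, with $\delta^+(D,r)=\infty$. The \emph{gap} is
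$$
\eta(e,r)=\delta(e,r)/\delta^+(e,r)<1 .
$$

For $e$ dividing $D$, the \emph{approximate $e$-th root} of $F_r$ is the unique monic polynomial $G$ in $Y$ of degree $n=D/e$ with $\deg(F_r-G^e)<D-n$. Its coefficients are polynomials over $\mathbb Q$ in those of $F_r$, so they are analytic in $X$.

\begin{lemma}\label{root}
Let $e$ be a cluster size at $r$, and let $G$ be the approximate $e$-th root of $F_r$. Set $X=x(\zeta)$. Let $B_1,\ldots,B_n$ be the closed discs of radius $\delta=\delta(e,r)$ that contain the $y$-values of the $e$-clusters. Let $B_i^+\supset B_i$ be the open disc of radius $\delta^+(e,r)$.

{\rm(a)} $G$ has exactly one root in each $B_i$, and $\|G^{[0]}\|_r=\phi$, where $\phi=\delta\|G^{[1]}\|_r$.

{\rm(b)} Let $e>1$ and $h=\sum a_kG^k$ with $\deg a_k<n$. If $|h|\le C$ on $\bigcup B_i$, then $|a_k|\le C\phi^{-k}$ on $\bigcup B_i^+$.
\end{lemma}

\begin{proof}
For $e=1$ we have $G=F_r$, so assume that $e>1$. Let $f=\prod(Y-c_i)$ with arbitrary $c_i\in B_i$. All sheets see the same distances, so $|f'(c_i)|$ depends neither on $i$ nor on $f$. Call this number $\phi_0/\delta$. On $B_i^+$ we have
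$$
|f|=\phi_0|Y-c_i|/\delta,\qquad|f'|=\phi_0/\delta .
$$
Hence the Lagrange polynomials $f/((Y-c_i)f'(c_i))$ are bounded by $1$ on $\bigcup B_l^+$.

Suppose that $h=qf+a$ with $\deg a<n$, and that $|h|\le C$ on $\bigcup B_i$. Lagrange interpolation gives $|a|\le C$ on $\bigcup B_i^+$. The supremum norm on $B_i$ is multiplicative, so $|q|\le C/\phi_0$ on $\bigcup B_i$. Repeating this proves (b) with $f$ and $\phi_0$ in place of $G$ and $\phi$.

Now $|F_r|\le\phi_0^e$ on $\bigcup B_i$. So $F_r=f^e+af^{e-1}+\cdots$, with $\deg a<n$ and $|a|\le\phi_0$ on $\bigcup B_i^+$. Since $|f|>\phi_0$ on $B_i^+\setminus B_i$, Rouch\'e's theorem shows that $f^*=f+a/e$ again has exactly one root in each $B_i$. If $a\ne0$, then $\deg(F_r-f^{*e})<\deg(F_r-f^e)$. After finitely many such steps we reach $f=G$. This proves (b) and the first claim of (a), with $\phi_0=\phi$.

Finally, $|G^{[0]}|$ has the same value at all sheets, and some sheet of the $i$-th cluster has its $y$-value at distance exactly $\delta$ from $c_i$. So $\|G^{[0]}\|_r=\phi$.
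\end{proof}

\subsection{Annuli of constant degree}

A radius is \emph{critical} if it is the absolute value of a zero of $x$, and \emph{regular} otherwise. The degree $\deg_rx$ is right continuous and jumps only at the finitely many critical radii. If $\rho<r$ and the degrees at $\rho$ and $r$ agree, then $F_\rho$ is a restriction of $F_r$.

Let $I$ be an open interval of regular radii. On the corresponding annulus, $x$ is a constant times $\zeta^D(1+h)$ with $|h|<1$. So $\xi=\zeta(1+h)^{1/D}$ is a coordinate there, in which $x$ is a constant times $\xi^D$. The sheets are the points $\theta\xi$ with $\theta^D=1$.

The next lemma is the degree count of \cite{am2} in the present setting.

\begin{lemma}\label{am}
The cluster sizes $1=e_0<e_1<\cdots<e_l=D$ are the same for all $r\in I$. The $e_i$-cluster of $\xi$ is $\{\theta\xi:\theta^{e_i}=1\}$. For $i\ge1$ the following hold on $I$.

{\rm(a)} $\delta(e_i,r)$ has constant slope $\sigma_i$, and $\sigma_i\equiv e_{i-1}\pmod{e_i}$.

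{\rm(b)} If $G_i$ is the approximate $e_i$-th root of $F_r$, then $\|G_i^{[0]}\|_r$ has slope $e_{i-1}$.

{\rm(c)} The gap $\eta(e_i,r)$ is nonincreasing.
\end{lemma}

\begin{proof}
Write $y=\sum c_k\xi^k$. If $\theta$ has order $e>1$ and $e$ divides $D$, then $y(\theta\xi)-y(\xi)$ has no zeros, by injectivity. So among the monomials $c_k\xi^k$ with $e\nmid k$, a single one strictly dominates throughout $I$. Start with $e_l=D$. Let $\sigma_i$ be the dominant exponent for $e=e_i$, put $e_{i-1}=\gcd(e_i,\sigma_i)$, and continue until $1$ is reached. If $\theta^{e_i}=1$ and $\theta^{e_{i-1}}\ne1$, then the distance from $\xi$ to $\theta\xi$ is $\delta_i=|c_{\sigma_i}|r^{\sigma_i}$. Moreover $\delta_{i-1}<\delta_i$. This proves the statements about clusters, and it shows that $\delta(e_i,r)=\delta_i$.

We claim that $F_r^{[1]}$ has $D-1$ zeros in $D(r)$. Its value at $\zeta$ is the product of the differences $y(\zeta)-y(\zeta')$ over the other solutions of $x=x(\zeta)$. Suppose that $x-x(\zeta_0)$ vanishes to order $m$ at $\zeta_0$. By injectivity, only the $m-1$ factors with $\zeta'$ near $\zeta_0$ can vanish at $\zeta_0$. If $m>1$, then the derivative of $y$ is nonzero at $\zeta_0$, so each of these factors vanishes simply. Thus $F_r^{[1]}$ has the same zeros as the derivative of $x$, with multiplicities. This proves the claim. Since $\|F_r^{[1]}\|_r=\prod\delta_i^{e_i-e_{i-1}}$, we get
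\begin{equation}\label{conductor}
\sum_i(e_i-e_{i-1})\sigma_i=D-1 .
\end{equation}

By Lemma \ref{root}(a), the slope of $\|G_i^{[0]}\|_r$ is
$$
s_i=\sigma_i+\sum_{k>i}\frac{e_k-e_{k-1}}{e_i}\,\sigma_k .
$$
Each term of the sum is divisible by $e_i$. So $s_i\equiv\sigma_i\pmod{e_i}$, and $s_i$ is a nonzero multiple of $e_{i-1}$. Also $s_i\ge0$, because $G_i^{[0]}$ is analytic on the whole disc. Hence $s_i\ge e_{i-1}$.

Put $n_i=e_i/e_{i-1}$. Comparing coefficients of $\sigma_k$ and using \eqref{conductor}, we find
$$
\sum_i(n_i-1)s_i=\sum_k(e_k-e_{k-1})\sigma_k=D-1=\sum_i(n_i-1)e_{i-1}.
$$
Therefore $s_i=e_{i-1}$ for every $i$, which gives (a) and (b). Finally, for $i<l$ we have $\sigma_{i+1}-\sigma_i=n_{i+1}s_{i+1}-s_i=e_{i+1}-e_{i-1}>0$, which gives (c).
\end{proof}

\section{Proof of Theorem \ref{disc}}

\subsection{Continuing a cluster}

Let $e$ be a cluster size at $r_0$, and let $r_1$ be the first critical radius greater than $r_0$. By $(*)$, $e$ remains a cluster size slightly to the right of $r_0$. By Lemma \ref{am} it then remains one on $[r_0,r_1)$. The same lemma shows that $\delta(e,r)$ and $\delta^+(e,r)$ have limits $\bar\delta<\bar\delta^+$ as $r\nearrow r_1$.

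Put $E(r)=e$ on $[r_0,r_1)$. Let $E(r_1)$ be the number of sheets at radius $r_1$ within distance $\bar\delta$ of a given sheet. Now repeat the construction starting from $r_1$. The resulting function $E$ on $[r_0,R)$ is the \emph{continuation} of $e$.

\begin{lemma}\label{continue}
The function $\delta(E(r),r)$ is continuous. If $E$ and $E'$ are the continuations of cluster sizes $e<e'$, then $E'/E$ is a nondecreasing integer. On any interval where $E'/E$ is constant, the gap $\eta(E(r),r)$ is nonincreasing.
\end{lemma}

\begin{proof}
By Lemma \ref{am}, we only have to examine the passage to a critical radius $r_1$ from the left. Let $e$ and $e'$ denote the values just before $r_1$, and let $\bar\delta<\bar\delta'$ be the limits of their diameters. Take $\zeta$ generic of radius $\rho<r_1$, with $\rho$ close to $r_1$. Let $S$ be the set of solutions of $x=x(\zeta)$ in $D(r_1)$, and let $S_0\subset S$ be the set of sheets at radius $\rho$.

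By $(*)$, the distances from any point of $S_0$ to the points of $S$ are close to the distances at radius $r_1$. In particular $\bar\delta$ is one of the latter, so $\delta(E(r_1),r_1)=\bar\delta$.

Fix $\lambda$ and $\lambda'$ slightly larger than $\bar\delta$ and $\bar\delta'$. For $\rho$ close enough to $r_1$, each point of $S_0$ has exactly $E(r_1)$ points of $S$ within distance $\lambda$, and exactly $E'(r_1)$ within distance $\lambda'$. The $e'$-cluster of $\zeta$ in $S_0$ consists of $e'/e$ clusters at mutual distances at least $\delta^+(e,\rho)>\lambda$. Their $\lambda$-neighborhoods in $S$ are disjoint and lie in the $\lambda'$-neighborhood of $\zeta$. Thus $E'(r_1)\ge(e'/e)E(r_1)$.

If equality holds, then the small neighborhoods fill the large one. So no point of $S$ has a distance from $\zeta$ strictly between $\lambda$ and $\delta^+(e,\rho)$. Letting $\rho\nearrow r_1$ gives $\delta^+(E(r_1),r_1)\ge\bar\delta^+$.
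\end{proof}

\subsection{The shape of a triple}

Let
$$
Q(y_0,y_1,y_2)=\tfrac12\big((y_0-y_1)^2+(y_1-y_2)^2+(y_2-y_0)^2\big).
$$
This form vanishes on equilateral triangles. On the roots of $T^3+b_2T^2+b_1T+b_0$ it takes the value $b_2^2-3b_1$.

Suppose that $e$ and $3e$ are cluster sizes at a regular radius $r$. Choose $\theta$ of order $3e$, and define
$$
q(\xi)=Q\big(y(\xi),y(\theta\xi),y(\theta^2\xi)\big),\qquad\mu(r)=\frac{\|q\|_r}{\delta(3e,r)^2}.
$$
We call $\mu$ the \emph{shape} of the pair $(e,3e)$. Clearly $\mu\le1$. Replacing a sheet by another one in the same $e$-cluster changes $Q$ by at most $\eta(e,r)\delta(3e,r)^2$. So $\mu$ does not depend on $\theta$ when $\mu>\eta(e,r)$.

\begin{proposition}\label{shape}
Let $E,E',E''$ be continuations from a regular radius $r_0$, with $E''=3E'=9E$ on $[r_0,r_*]$. Let $\mu$ be the shape of $(E,E')$. Suppose that $\mu$ has slope at least $E(r_0)$ at $r_0$, and that
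$$
\mu(r_0)>\eta_0:=\max\{\eta(E(r_0),r_0),\ \eta(E'(r_0),r_0)\}.
$$
Then $\mu$ extends continuously to $[r_0,r_*]$, and it has slope at least $E(r)$ at every $r\in[r_0,r_*)$.
\end{proposition}

\begin{proof}
By Lemma \ref{continue}, the gaps of $E$ and $E'$ stay at most $\eta_0$. On a regular interval $\log\mu$ is convex in $\log r$, by Lemma \ref{am}(a). So it suffices to cross a critical radius $r_1<r_*$, assuming that $\mu$ is strictly increasing on $[r_0,r_1)$.

Let $e=E(r_1)$, and fix $r$ slightly larger than $r_1$. Let $g$ and $G$ be the approximate $e$-th and $3e$-th roots of $F_r$. Write
$$
g=G^3+a_2G^2+a_1G+a_0,\qquad\deg a_k<\deg G,
$$
and put $A=(a_2^2-3a_1)^{[0]}$. The important point is that $A$ is analytic on the whole disc $D(r)$. For $\rho$ near $r_1$, set
$$
\delta_\rho=\delta(E'(\rho),\rho),\qquad\phi_\rho=\delta_\rho\|G^{[1]}\|_\rho .
$$
Both are continuous in $\rho$. We will compare $\|A\|_\rho$ with $\mu(\rho)\phi_\rho^2$.

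First take $\rho=r_1$, and let $B_i\subset B_i^+$ be the discs of Lemma \ref{root} for the size $3e$. In each $B_i$, the polynomial $G$ has one root and $g$ has three. Hence $|g|\le\phi_\rho^3$ on $\bigcup B_i$. Moreover $|g|\le\eta_0\phi_\rho^3$ at each sheet, since one root of $g$ lies within $\delta(e,r_1)$ of its $y$-value. By Lemma \ref{root}(b), $|a_k|\le\phi_\rho^{3-k}$ on $B_i^+$. Also $|G|\le\phi_\rho\,\delta^+(3e,r_1)/\delta_\rho$ on $B_i^+$. The Cauchy estimates on $B_i^+$ now give, with $\lambda=1$ and for all $m\ge1$,
\begin{equation}\label{taylor}
\begin{aligned}
\|G^{[0]}\|_\rho&\le\lambda\phi_\rho, &\qquad \|G^{[m+1]}\|_\rho\,\delta_\rho^{m+1}&\le\lambda\eta_0\phi_\rho,\\
\|g^{[0]}\|_\rho&\le\lambda\eta_0\phi_\rho^3, & \|a_k^{[m]}\|_\rho\,\delta_\rho^m&\le\lambda\eta_0\phi_\rho^{3-k}.
\end{aligned}
\end{equation}
Choose $\lambda>1$ such that $\eta_1:=\lambda^3\eta_0<\mu(r_0)$. These are finitely many inequalities between continuous functions of $\rho$. So \eqref{taylor} holds with this $\lambda$ for all $\rho$ near $r_1$, on both sides.

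Let $\rho\ne r_1$ be such a radius. Let $\zeta_0,\zeta_1,\zeta_2$ be the three sheets used to define $q$, and put $y_i=y(\zeta_i)$ and $T_i=G^{[0]}(\zeta_i)$. Taylor expansion about $y_0$ gives
$$
T_i-T_0=G^{[1]}(\zeta_0)(y_i-y_0)+O(\eta_1\phi_\rho).
$$
So the $T_i$ are at mutual distance $\phi_\rho$. Consider the cubic
$$
C(T)=T^3+a_2^{[0]}(\zeta_0)T^2+a_1^{[0]}(\zeta_0)T+a_0^{[0]}(\zeta_0).
$$
By \eqref{taylor}, $C(T_i)=g^{[0]}(\zeta_i)+O(\eta_1\phi_\rho^3)=O(\eta_1\phi_\rho^3)$. By Lagrange interpolation, the coefficient of $(T-T_0)^k$ in $C(T)-\prod(T-T_i)$ is $O(\eta_1\phi_\rho^{3-k})$. The expression $b_2^2-3b_1$ is invariant under translation of $T$, so
\begin{equation}\label{compare}
A(\zeta_0)=G^{[1]}(\zeta_0)^2\,Q(y_0,y_1,y_2)+O(\eta_1\phi_\rho^2).
\end{equation}

For $\rho<r_1$ we have $\mu(\rho)>\mu(r_0)>\eta_1$, so \eqref{compare} gives
\begin{equation}\label{identity}
\|A\|_\rho=\mu(\rho)\,\phi_\rho^2 .
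\end{equation}
By continuity, $\|A\|_\rho>\eta_1\phi_\rho^2$ also holds for $\rho$ slightly larger than $r_1$. Hence \eqref{compare} gives \eqref{identity} there as well. In particular $\mu$ extends continuously across $r_1$.

It remains to bound the slope. For $\rho<r_1$ we have
$$
\phi_\rho=|T_1-T_0|\le\|G^{[0]}\|_\rho\le\|G^{[0]}\|_{r_1}=\phi_{r_1}
$$
and $\mu(\rho)<\mu(r_1)$. So $\|A\|_\rho<\|A\|_{r_1}$, which implies $\deg_{r_1}A>0$. To the right of $r_1$, Lemmas \ref{root}(a) and \ref{am}(b) show that $\phi_\rho=\|G^{[0]}\|_\rho$ has slope $e$. By \eqref{identity}, the slope of $\mu$ there is strictly greater than $-2e$.

On the other hand, $q(\theta\xi)-q(\xi)=O(\eta_0\delta_\rho^2)$, which is smaller than $\|q\|_\rho$. So every dominant exponent of $q$ is divisible by $3e$. By Lemma \ref{am}(a), the slope of $\mu$ is then congruent to $-2e$ modulo $3e$. Being greater than $-2e$, it is at least $e$.
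\end{proof}

\subsection{The initial clusters}

Now let $\gamma$ be as in Theorem \ref{disc}. Shrink $I$ so that $u_{j_0}$ has no zeros with absolute value in $I$. Its dominant monomial on $I$ has degree $d_{j_0}\ge1$, because $|u_{j_0}(0)|<\|u_{j_0}\|_r$. Apply Lemma \ref{sizes} at generic points. It shows that for $j\ge j_0$ the function $u_j$ has a strictly dominant monomial on $I$, of degree $d_j=3^{j-j_0}d_{j_0}$. It also shows that
$$
\tau^{40N_j}\le\epsilon_j:=\|u_j\|_r<1\qquad(r\in I).
$$
Fix $J\ge j_0$ and consider the embedding
$$
(x,y)=(u_{J+1}-u_{J+1}(0),\,u_J).
$$
All radii in $I$ are regular for it. Put $\kappa_j=\tau^{200N_j}$, so that $\kappa_{j+1}\le\kappa_j<\epsilon_j$.

\begin{lemma}\label{start}
For $r\in I$, the numbers $d_{j_0},\ldots,d_{J+1}$ are cluster sizes. For $j_0\le j\le J$ we have $\eta(d_j,r)\le\kappa_j$, and the shape of $(d_j,3d_j)$ is $\|u_j\|_r$.
\end{lemma}

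\begin{proof}
Let $\zeta$ be generic of radius $r$, and let $\zeta'$ be the sheet corresponding to a root of unity $\theta$. Put $v_l=u_l(\zeta)$ and $\Delta_l=u_l(\zeta')-u_l(\zeta)$. Then $\Delta_{J+1}=0$, and $|\Delta_l|\le1$ for $l\ge j_0-1$. For $l\ge j_0$, the quotient $u_l(\zeta')/v_l$ is congruent to $\theta^{d_l}$ modulo the maximal ideal. So $|\Delta_l|<\epsilon_l$ if $\theta^{d_l}=1$, and $|\Delta_l|=\epsilon_l$ otherwise. By \eqref{rec},
\begin{equation}\label{diff}
P(v_l+\Delta_l)-P(v_l)=t^{-N_{l+1}}\Delta_{l+1}-t^{500N_l}\Delta_{l-1}.
\end{equation}

We claim that if $j_0\le l\le J$ and $\theta^{d_l}=1$, then
\begin{equation}\label{step}
\Delta_l=-\frac{t^{500N_l}}{P'(v_l)}\,\Delta_{l-1}\,(1+O(\kappa_l)).
\end{equation}
We use descending induction on $l$. Note that $|P'(v_l)|=\epsilon_l^2\ge\tau^{80N_l}$. The left side of \eqref{diff} is $P'(v_l)\Delta_l\,(1+O(|\Delta_l|/\epsilon_l))$. By the inductive hypothesis, or trivially when $l=J$,
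\begin{equation}\label{small}
|t^{-N_{l+1}}\Delta_{l+1}|\le\tau^{419N_{l+1}}|\Delta_l|\le\kappa_l\,\epsilon_l^2\,|\Delta_l| .
\end{equation}
Hence $|\Delta_l|=\tau^{500N_l}\epsilon_l^{-2}|\Delta_{l-1}|\le\kappa_l\epsilon_l$, and \eqref{step} follows.

Now let $j_0\le j\le J$ and $\theta^{d_{j+1}}=1$. By \eqref{step},
$$
y(\zeta')-y(\zeta)=\Delta_J=C_j\Delta_j\,(1+O(\kappa_j)),
$$
where $C_j\ne0$ does not depend on $\zeta'$. The distance from $\zeta$ to $\zeta'$ therefore equals $|C_j|\epsilon_j$ if $\theta^{d_j}\ne1$, and it is at most $\kappa_j|C_j|\epsilon_j$ if $\theta^{d_j}=1$. This proves the statements about cluster sizes and gaps.

To compute the shape, take $\theta$ of order $3d_j$, with corresponding sheets $\zeta_0=\zeta$, $\zeta_1$ and $\zeta_2$. The polynomial $P(v)-P(v_j)$ has three roots $\tilde v_0,\tilde v_1,\tilde v_2$ of absolute value $\epsilon_j$, at mutual distance $\epsilon_j$. Its fourth root $v_*$ has $|v_*|=1$. By \eqref{diff} and \eqref{small}, its value at $u_j(\zeta_i)$ is $O(\tau^{419N_j})$. So, after renumbering the roots, $u_j(\zeta_i)=\tilde v_i+O(\kappa_j\epsilon_j)$. Write
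$$
P(v)-P(v_j)=(v^3+b_2v^2+b_1v+b_0)(v-v_*).
$$
The coefficients of $v^2$ and $v$ on the left vanish, so $|b_2|=|b_1|=|b_0|=\epsilon_j^3$. Thus
$$
|Q(\tilde v_0,\tilde v_1,\tilde v_2)|=|b_2^2-3b_1|=\epsilon_j^3 .
$$
Since $\kappa_j<\epsilon_j$, the errors do not change this absolute value. So $\|q\|_r=|C_j|^2\epsilon_j^3$, and the shape is $\epsilon_j$.
\end{proof}

\subsection{Counting sheets}

We can now finish the proof of Theorem \ref{disc}. Fix $m\ge1$, take $J+1=j_0+2m$, and fix $r_0\in I$. For $j_0\le j\le J+1$, let $E_j$ be the continuation of $d_j$ from $r_0$. By Lemma \ref{continue}, each ratio $E_{j+1}/E_j$ is a nondecreasing integer that starts at $3$. Hence $E_{j+2}/E_j$ either equals $9$ or is at least $12$, and in the second case it stays at least $12$.

Define radii by
$$
\rho_0=r_0,\qquad\rho_{i+1}=\rho_i\,\tau^{-14N_{j_0}(10/12)^i}.
$$
They increase to $R_*=r_0\tau^{-84N_{j_0}}$, and $R_*<R$. We claim that for $0\le i<m$ and $j=j_0+2i$,
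$$
E_{j+2}(\rho_{i+1})\ge12\,E_j(\rho_{i+1}).
$$

Assume the claim for all smaller $i$. Then $E_j(r)\ge12^i$ for $r\ge\rho_i$. If the claim fails for $i$, then $E_{j+2}=3E_{j+1}=9E_j$ on all of $[r_0,\rho_{i+1}]$. By Lemma \ref{start}, the shape $\mu$ of $(E_j,E_{j+1})$ has slope $d_j$ at $r_0$. By Lemmas \ref{sizes} and \ref{start}, $\mu(r_0)\ge\tau^{13N_j}>\kappa_j$, while both gaps at $r_0$ are at most $\kappa_j$. So Proposition \ref{shape} applies. Since $N_j=10^iN_{j_0}$, it gives
$$
\mu(\rho_{i+1})\ge\mu(r_0)\Big(\frac{\rho_{i+1}}{\rho_i}\Big)^{12^i}\ge\tau^{13N_j}\,\tau^{-14N_j}>1 .
$$
This contradicts $\mu\le1$ and proves the claim.

It follows that $\deg_rx\ge E_{J+1}(r)\ge12^m$ for $R_*\le r<R$. For $r\ge r_0$ we have $\|x\|_r=\|u_{J+1}\|_r$. Therefore
$$
\|u_{j_0+2m}\|_R\ge\tau^{13N_{j_0}10^m}\Big(\frac{R}{R_*}\Big)^{12^m}.
$$
The right side tends to infinity with $m$. If $\gamma(D(R))$ were contained in some $M_j$, then we would have $\|u_l\|_R\le1$ for all $l\ge j$. This proves Theorem \ref{disc}. \qed

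\end{document}
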